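\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniqueness of Stein fillings]{A short proof of the Kaloti--Li\\ uniqueness theorem for Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaloti and Li proved that each member of an infinite family of planar contact 3-manifolds has only one Stein filling up to diffeomorphism. We give a short proof in which pseudo-Anosov theory, the analysis of arc systems and the comparison of Kirby diagrams are replaced by one inequality for intersection numbers. The proof shows that the monodromy has a single positive factorization up to Hurwitz moves. It follows that the filling is unique up to Stein deformation as well.
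\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A \textit{Stein filling} of a contact 3-manifold $(M,\xi)$ is a Stein domain of complex dimension two whose boundary, with its field of complex tangencies, is $(M,\xi)$. Once a filling is known to exist, one would like to list all of them.

Eliashberg \cite{El} did this for the standard $S^3$, and McDuff \cite{McD} and Lisca \cite{Li} did it for universally tight lens spaces. When $\xi$ is supported by a planar open book, Wendl \cite{We} reduced the problem to finding the positive factorizations of one mapping class. Plamenevskaya and Van Horn-Morris \cite{PV} used this reduction, together with a count of the holes enclosed by vanishing cycles, to treat the virtually overtwisted structures on $L(p,1)$. Kaloti and Li \cite{KL} then treated a family which includes Legendrian surgeries on twist knots and on other 2-bridge knots. For surgeries on knots stabilized with both signs, uniqueness also follows from the later work of Christian and Menke \cite{CM}. In general, a planar contact manifold may have infinitely many Stein fillings, as Baykur \cite{Ba} has recently shown.

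This paper concerns the whole family of \cite{KL}. Fix integers $n\geq k\geq 1$ and $p,q\geq 1$. In a disk with boundary $c_0$, draw two circles $B_1$ and $B_2$ crossing at four points as in Figure~\ref{fig:page}. They cut the disk into four two-sided regions, one of which contains $c_0$, and two four-sided regions, which we call \textit{squares}. The page $\Sigma$ is obtained by making holes with boundaries $c_1,\dots,c_{n+p+q}$, placed as follows.
\begin{center}
\begin{tabular}{lll}
indices & region & enclosed by\\ \hline
$S_2=\{1,\dots,k-1\}$ & lower square & $B_2$ only\\
$L=\{k,\dots,k+q-1\}$ & left two-sided region & $B_1$ and $B_2$\\
$S_1=\{k+q,\dots,n+q-1\}$ & upper square & $B_1$ only\\
$e=n+q$ & right two-sided region & $B_1$ and $B_2$\\
$P=\{n+q+1,\dots,n+q+p\}$ & middle two-sided region & neither
\end{tabular}
\end{center}
The set $S=S_1\cup S_2$ has $n-1$ elements and may be empty. Write $\tau_X$ for the right-handed Dehn twist about a curve $X$, and $\tau_i$ for the twist about a curve parallel to $c_i$. Given integers $m_i\geq 0$ for $1\leq i\leq n+p+q$, with $m_e=0$, put
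\begin{equation}\label{eq:Phi}
\Phi=\tau_1^{m_1}\cdots\tau_{n+p+q}^{m_{n+p+q}}\,\tau_{B_1}\tau_{B_2}.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,0) ellipse (5.6 and 3);
\draw (4,0) .. controls (4.8,1.6) and (2.5,2.3) .. (0,2.3)
 .. controls (-2.5,2.3) and (-4.8,1.6) .. (-4,0)
 .. controls (-3.45,-1.1) and (-2.2,-1.1) .. (-1.4,0)
 .. controls (-0.6,1.1) and (0.6,1.1) .. (1.4,0)
 .. controls (2.2,-1.1) and (3.45,-1.1) .. (4,0);
\draw[dashed] (4,0) .. controls (4.8,-1.6) and (2.5,-2.3) .. (0,-2.3)
 .. controls (-2.5,-2.3) and (-4.8,-1.6) .. (-4,0)
 .. controls (-3.45,1.1) and (-2.2,1.1) .. (-1.4,0)
 .. controls (-0.6,-1.1) and (0.6,-1.1) .. (1.4,0)
 .. controls (2.2,1.1) and (3.45,1.1) .. (4,0);
\foreach \x/\y/\t in {-2.75/0/L, 2.75/0/e, 0/0/P, 0/1.55/S_1, 0/-1.55/S_2}
 {\draw[thick,fill=gray!20] (\x,\y) circle (0.42); \node at (\x,\y) {$\t$};}
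\node at (4.6,0.8) {$B_1$};
\node at (4.6,-0.8) {$B_2$};
\node at (-6,0) {$c_0$};
\end{tikzpicture}
\caption{The page $\Sigma$, with $B_1$ solid and $B_2$ dashed. Each shaded disk stands for the holes with the indicated indices.}
\label{fig:page}
\end{figure}

\begin{theorem}[Kaloti--Li {\cite[Theorem 1.1]{KL}}]\label{thm:main}
Up to diffeomorphism, the contact manifold $(M,\xi)$ supported by $(\Sigma,\Phi)$ has exactly one Stein filling.
\end{theorem}

We deduce this from Wendl's theorem and the following sharper statement about $\Phi$.

\begin{theorem}\label{thm:hurwitz}
Every positive factorization of $\Phi$ is Hurwitz equivalent to \eqref{eq:Phi}.
\end{theorem}

\begin{corollary}\label{cor:deformation}
All Stein fillings of $(M,\xi)$ are Stein deformation equivalent, and in particular symplectic deformation equivalent.
\end{corollary}

In \cite{KL}, uniqueness up to symplectic deformation is obtained for surgeries on twist knots, using the classification of Legendrian twist knots. Corollary~\ref{cor:deformation} extends it to every Legendrian surgery which is shown there to be supported by some $(\Sigma,\Phi)$.

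The proof of Theorem~\ref{thm:main} in \cite{KL} begins with the count of \cite{PV}, and so does ours. It then uses right-veering to cut $\Sigma$ down to three model surfaces, and computes an intersection number from Thurston's construction and the invariance of stretch factors. An analysis of arcs on each model leaves two candidate factorizations, whose fillings are compared by Kirby diagrams. We need none of these later steps. Instead we prove, by applying a textbook estimate twice, that
\[
i\bigl(\tau_{X_1}\tau_{X_2}(y),\,y\bigr)\ \geq\ \bigl(i(X_1,X_2)-2\bigr)\,\min_j\, i(X_j,y)^2
\]
for every curve $y$, where $X_j$ runs over the curves obtained from $(X_1,X_2)$ by Hurwitz moves. Thus a curve which the product barely moves must be almost disjoint from some $X_j$. A suitable choice of $y$ then shows that $B_1$ is one of the $X_j$.

The textbook estimate is the one that Ishida \cite{Is} and Hamidi-Tehrani \cite{HT} used to study groups generated by two twists; see also Luo \cite{Lu} for convexity properties of intersection numbers. Passing to a smallest term of an orbit is the classical method of descent for Markov-type equations. We have not found the displayed inequality in the literature. Factorizations into two twists were classified by other methods in the modular group by Degtyarev and Salepci \cite{DS}, and studied in the 3-strand braid group by Orevkov \cite{Or}. There a product of two twists can have two Hurwitz classes of factorizations, so uniqueness depends on the particular pair of curves.

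Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:proofs} contains the proofs, which use no result of \cite{KL}.

\section{\textbf{Background}}\label{sec:background}

Surfaces are compact and oriented. Mapping classes fix the boundary pointwise and are composed as functions. A \textit{curve} is an isotopy class of simple closed curves not bounding a disk, and $i(\cdot,\cdot)$ is the geometric intersection number.

\subsection{\textbf{Dehn twists and intersection numbers}}
We use three standard facts, valid for curves $a,b,c$ on any surface \cite[Facts 3.6 and 3.7, Propositions 3.4 and 3.12]{FM}.
\begin{enumerate}
\item[(T1)] $\tau_a=\tau_b$ only if $a=b$, and $f\tau_af^{-1}=\tau_{f(a)}$ for every mapping class $f$.
\item[(T2)] $\bigl|\,i(\tau_a^{\pm1}(b),c)-i(a,b)\,i(a,c)\,\bigr|\leq i(b,c)$. In particular, $i(\tau_a(b),b)=i(a,b)^2$.
\item[(T3)] If $i(a,b)=1$, then $\tau_a\tau_b(a)=b$.
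\end{enumerate}
We also use the bigon criterion \cite[Proposition 1.7]{FM}: two transverse simple closed curves cross minimally if and only if no disk is bounded by an arc of each. Every two-sided region in Figure~\ref{fig:page} meets $\partial\Sigma$, so $i(B_1,B_2)=4$ for all values of the parameters.

\subsection{\textbf{Planar surfaces}}
A curve in $\Sigma$ \textit{encloses} the holes that it separates from $c_0$. Every curve encloses at least one hole, and a curve enclosing only $c_i$ is parallel to $c_i$. Applying a mapping class does not change the set of enclosed holes. The twists $\tau_i$ are central.

Capping holes with disks induces a homomorphism of mapping class groups. If only $c_i$ is left uncapped, the target is $\mathbb Z$, and we call this homomorphism $M_i$. If only $c_i$ and $c_j$ are left, with $i\neq j$, the target is the free abelian group on the three boundary twists, and we let $M_{i,j}$ be the exponent of the twist about $c_0$. These are the \textit{multiplicities} of \cite{PV,KL}. For a product of right-handed twists, $M_i$ counts the twist curves enclosing $c_i$, and $M_{i,j}$ counts those enclosing both $c_i$ and $c_j$.

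\begin{lemma}\label{lem:planar}
If curves $a,b$ in $\Sigma$ enclose the same holes and $i(a,b)\leq 2$, then $a=b$.
\end{lemma}

\begin{proof}
Take representatives crossing minimally. They cross an even number of times. If they crossed twice, the region inside $a$ and outside $b$ would be a bigon without holes, contradicting minimality. So they are disjoint. Having an enclosed hole in common, they are nested, and the annulus between them contains no hole.
\end{proof}

\subsection{\textbf{Hurwitz moves, Lefschetz fibrations and Stein fillings}}
A \textit{positive factorization} of a mapping class of $\Sigma$ is an expression for it as a product of right-handed twists about curves. All curves in $\Sigma$ are homologically nontrivial. A \textit{Hurwitz move} replaces two adjacent factors $\tau_a\tau_b$ by $\tau_b\tau_{\tau_b^{-1}(a)}$, or does the reverse. Factorizations related by a sequence of such moves are \textit{Hurwitz equivalent}.

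\begin{definition}
The \textit{Hurwitz sequence} of a pair of curves $(X_1,X_2)$ on a surface is its extension to the sequence $(X_j)_{j\in\mathbb Z}$ satisfying $X_{j+1}=\tau_{X_j}^{-1}(X_{j-1})$ for all $j$.
\end{definition}

The pairs $(X_j,X_{j+1})$ are those reached from $(X_1,X_2)$ by Hurwitz moves. Neither the \textit{product} $\tau_{X_j}\tau_{X_{j+1}}$ nor the number $i(X_j,X_{j+1})$ depends on $j$. By (T1), one term and the product determine the next term. Hence \textit{two Hurwitz sequences with the same product and a common term agree up to a shift of the index.} We write $(B_j)$ for the Hurwitz sequence of $(B_1,B_2)$.

A positive factorization of $\Phi$ determines an allowable Lefschetz fibration over the disk with fiber $\Sigma$, and Hurwitz equivalent factorizations determine isomorphic fibrations \cite[\S8.2]{GS}. The total space is a Stein filling of $(M,\xi)$ \cite{AO,LP}; see also \cite[\S1]{PV}. Wendl's theorem provides the converse.

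\begin{theorem}[Wendl {\cite[Theorem 1]{We}}]\label{thm:wendl}
Let $W$ be a minimal strong symplectic filling, for instance a Stein filling, of a contact manifold supported by a given planar open book. After a collar is attached, $W$ admits an allowable Lefschetz fibration over the disk which induces the given open book on the boundary.
\end{theorem}

\section{\textbf{Classification of Stein fillings}}\label{sec:proofs}

We first record what the multiplicities say. Since $M_e(\Phi)=2$, exactly two curves of any positive factorization of $\Phi$ enclose $c_e$. Hurwitz moves bring them to the front, so it is enough to consider factorizations
\begin{equation}\label{eq:form}
\Phi=\tau_{X_1}\tau_{X_2}\,\tau_{U_1}\cdots\tau_{U_r}
\end{equation}
in which $X_1$ and $X_2$ enclose $c_e$ and no $U_l$ does. Call \eqref{eq:form} \textit{matched} if $X_1$ and $X_2$ enclose the same sets of holes as $B_1$ and $B_2$, in some order.

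\begin{lemma}\label{lem:count}
If $n\leq 2$, then \eqref{eq:form} is matched. For any $n$, if \eqref{eq:form} is matched, then the list $U_1,\dots,U_r$ consists of $m_i$ curves parallel to $c_i$ for each $i$, and $\tau_{X_1}\tau_{X_2}=\tau_{B_1}\tau_{B_2}$.
\end{lemma}

\begin{proof}
For $i\neq e$, computing $M_{i,e}(\Phi)$ from \eqref{eq:Phi} and from \eqref{eq:form} shows that $c_i$ is enclosed by as many of $X_1,X_2$ as of $B_1,B_2$. This number is $2$ for $i\in L$, $0$ for $i\in P$, and $1$ for $i\in S$. If $n\leq 2$, then $S$ has at most one element, so \eqref{eq:form} is matched.

In a matched factorization, $\tau_{X_1}\tau_{X_2}$ and $\tau_{B_1}\tau_{B_2}$ have the same multiplicities. So $\tau_{U_1}\cdots\tau_{U_r}$ has $M_{i,j}=0$ for all $i\neq j$, and $M_i=m_i$. Thus each $U_l$ encloses a single hole, and exactly $m_i$ of them are parallel to $c_i$. Cancelling these central twists gives the last assertion.
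\end{proof}

\subsection{\textbf{Positive factorizations of a product of two twists}}

The next lemma is the main step. It holds on any surface.

\begin{lemma}\label{lem:key}
Let $(X_j)$ be a Hurwitz sequence with product $\phi$, and let $z=i(X_1,X_2)$. For a curve $y$, put $f_j=i(X_j,y)$ and $\mu=\min_j f_j$. Then
\begin{align}
f_{j-1}+f_{j+1}&\geq z f_j\qquad\text{for all } j,\label{eq:convex}\\
i(\phi(y),y)&\geq (z-2)\,\mu^2.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
By (T2), $f_{j+1}=i(\tau_{X_j}^{-1}(X_{j-1}),y)\geq zf_j-f_{j-1}$, which is \eqref{eq:convex}. Next write $\phi=\tau_{X_{j-1}}\tau_{X_j}$ and apply (T2) with $a=X_{j-1}$, $b=\tau_{X_j}(y)$ and $c=y$. Here
\[
i(a,b)=i(\tau_{X_j}^{-1}(X_{j-1}),y)=f_{j+1},\qquad i(a,c)=f_{j-1},\qquad i(b,c)=f_j^2,
\]
so $i(\phi(y),y)\geq f_{j-1}f_{j+1}-f_j^2$. Choose $j$ with $f_j=\mu$. Then $(f_{j-1}-\mu)(f_{j+1}-\mu)\geq0$, and therefore
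\[
i(\phi(y),y)\geq f_{j-1}f_{j+1}-\mu^2\geq \mu(f_{j-1}+f_{j+1})-2\mu^2\geq (z-2)\mu^2.\qedhere
\]
\end{proof}

For example, take the sequence $(B_j)$ and $y=B_1$. Then $f_1=0$ and $f_0=f_2=4$, and $j\mapsto f_j$ is convex by \eqref{eq:convex}. So $f_j>0$ for $j\neq1$, and in particular
\begin{equation}\label{eq:distinct}
B_j=B_1\quad\text{only if}\quad j=1.
\end{equation}

We apply \eqref{eq:key} first when the squares contain no holes.

\begin{lemma}\label{lem:base}
Let $n=1$. Suppose that $X_1$ and $X_2$ both enclose the same holes as $B_1$ and $B_2$, and that $\tau_{X_1}\tau_{X_2}=\tau_{B_1}\tau_{B_2}$. Then $(X_j,X_{j+1})=(B_1,B_2)$ for some $j$.
\end{lemma}

\begin{proof}
Let $\phi$ be the common product and let $z=i(X_1,X_2)$. Since $\phi(B_2)=\tau_{B_1}(B_2)$ and $\phi(X_2)=\tau_{X_1}(X_2)$, we have $i(\phi(B_2),B_2)=16$ and $i(\phi(X_2),X_2)=z^2$. If $z\geq4$, then \eqref{eq:key} for the sequence $(X_j)$ and $y=B_2$ gives a $j$ with $2\,i(X_j,B_2)^2\leq16$. If $z<4$, then \eqref{eq:key} for the sequence $(B_l)$ and $y=X_2$ gives an $l$ with $2\,i(B_l,X_2)^2\leq z^2<16$.

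In both cases, a term of one sequence has intersection number at most $2$ with a term of the other. All terms of both sequences enclose the same holes, so these two terms are equal by Lemma~\ref{lem:planar}. Hence the sequences agree up to a shift.
\end{proof}

For general $n$, let a bar denote the image of a curve after all the holes indexed by $S$ are capped. The capped surface, with the curves $\overline B_1$ and $\overline B_2$, is the case $n=1$ of Figure~\ref{fig:page}.

\begin{lemma}\label{lem:lift}
Let $n\geq2$. If $\tau_{X_1}\tau_{X_2}=\tau_{B_1}\tau_{B_2}$ and $(\overline X_1,\overline X_2)=(\overline B_1,\overline B_2)$, then $(X_1,X_2)=(B_1,B_2)$.
\end{lemma}

\begin{proof}
Capping cannot increase intersection numbers, so $i(X_1,X_2)\geq i(\overline B_1,\overline B_2)=4$.

One of the squares contains a hole. Hence there is a properly embedded arc in $\Sigma$ which crosses $B_1$ once and misses $B_2$: join a hole of the upper square to $c_0$, or a hole of the lower square to $c_e$. Attach a band to $\Sigma$ at the ends of this arc, obtaining an oriented surface $\widehat\Sigma$. The arc and the core of the band form a curve $y$ with $i(y,B_1)=1$ and $i(y,B_2)=0$.

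The band is connected and meets $\partial\widehat\Sigma$, so a bigon or an annulus in $\widehat\Sigma$ bounded by curves of $\Sigma$ lies in $\Sigma$. Thus passing to $\widehat\Sigma$ does not change intersection numbers of curves of $\Sigma$, and keeps distinct curves distinct.

On $\widehat\Sigma$, the common product $\phi$ satisfies $\phi(y)=\tau_{B_1}(y)$, so $i(\phi(y),y)=1$. Now \eqref{eq:key} gives $2\mu^2\leq1$, which means that $i(X_{j+1},y)=0$ for some $j$. Consequently
\[
\tau_{X_j}(y)=\tau_{X_j}\tau_{X_{j+1}}(y)=\phi(y)=\tau_{B_1}(y).
\]
Intersecting with $y$ gives $i(X_j,y)^2=1$, and then (T3) gives
\[
X_j=\tau_y\tau_{X_j}(y)=\tau_y\tau_{B_1}(y)=B_1.
\]
Capping commutes with Hurwitz moves, so $\overline B_j=\overline X_j=\overline B_1$. By \eqref{eq:distinct} on the capped surface, $j=1$. Thus $X_1=B_1$, and $X_2=B_2$ follows from (T1).
\end{proof}

\subsection{\textbf{Stein fillings of the open books $(\Sigma,\Phi)$}}

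\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Take a factorization of the form \eqref{eq:form}. Capping some of the holes indexed by $S$ turns $(\Sigma,\Phi)$ into another open book of our family. Once the twists that have become trivial are deleted, it also turns \eqref{eq:form} into a factorization of the same form.

First cap all the holes indexed by $S$, which gives the case $n=1$. By Lemmas~\ref{lem:count} and~\ref{lem:base}, Hurwitz moves on the first two factors of \eqref{eq:form} arrange that
\[
(\overline X_1,\overline X_2)=(\overline B_1,\overline B_2).
\]
If $S$ is empty, this says that $(X_1,X_2)=(B_1,B_2)$.

Otherwise, fix $s\in S$ and cap only the holes indexed by $S\setminus\{s\}$, which gives the case $n=2$. By Lemmas~\ref{lem:count} and~\ref{lem:lift}, the images of $X_1$ and $X_2$ in this surface are those of $B_1$ and $B_2$, respectively. So $X_1$ encloses $c_s$ exactly when $B_1$ does, and likewise for $X_2$ and $B_2$. As $s$ was arbitrary, \eqref{eq:form} is matched on $\Sigma$ itself. The same two lemmas, now applied on $\Sigma$, give $(X_1,X_2)=(B_1,B_2)$.

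In either case, Lemma~\ref{lem:count} shows that the remaining factors are the boundary twists of \eqref{eq:Phi}. These are central, so Hurwitz moves put the factors in the order of \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Lefschetz fibration defined by \eqref{eq:Phi} gives a Stein filling $W_0$. By Theorem~\ref{thm:wendl}, any Stein filling is diffeomorphic to the total space of the fibration defined by some positive factorization of $\Phi$. By Theorem~\ref{thm:hurwitz}, this total space is diffeomorphic to $W_0$.
\end{proof}

\begin{remark}
The passage through the case $n=2$ deals with a point that multiplicities do not settle. The proof of \cite[Lemma 3.1]{KL} concludes that \eqref{eq:form} is matched from the equations $M_{s,t}(\Phi)=0$ for $s\in S_2$ and $t\in S_1$. There are no such equations when $k=1$ or $k=n$. For instance, let $n=k=3$, $q=1$ and $m_1,m_2\geq1$. Then \eqref{eq:Phi} contains four twists enclosing the sets $\{1\}$, $\{2\}$, $\{3,4\}$ and $\{1,2,3,4\}$. As in the lantern relation, their product has the same multiplicities as a product of three twists enclosing $\{1,2\}$, $\{1,3,4\}$ and $\{2,3,4\}$. Theorem~\ref{thm:hurwitz} shows that no factorization of $\Phi$ realizes this alternative, so the statement of that lemma holds in these cases too.
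\end{remark}

\subsection{\textbf{Uniqueness up to deformation}}

\begin{proof}[Proof of Corollary~\ref{cor:deformation}]
We use the classification theorem of Lisi, Van Horn-Morris and Wendl \cite[\S1.2]{LVW}, which is needed nowhere else in this paper. For an ordinary planar open book, it gives a bijection between the isomorphism classes of allowable Lefschetz fibrations bounded by that open book and the Stein deformation classes of Stein fillings of the supported contact manifold. For $(\Sigma,\Phi)$, the first set has one element by Theorem~\ref{thm:hurwitz}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334.

\bibitem{Ba} R. \.{I}. Baykur, \emph{Planar contact 3-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem{CM} A. Christian and M. Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings}, arXiv:1807.03420.

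\bibitem{DS} A. Degtyarev and N. Salepci, \emph{Products of pairs of Dehn twists and maximal real Lefschetz fibrations}, arXiv:1110.4093.

\bibitem{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2 (Durham, 1989), London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 45--67.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton Univ. Press, 2012.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{HT} H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. \textbf{2} (2002), 1155--1178.

\bibitem{Is} A. Ishida, \emph{The structure of subgroup of mapping class groups generated by two Dehn twists}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{72} (1996), 240--241.

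\bibitem{KL} A. Kaloti and Y. Li, \emph{Stein fillings of contact 3-manifolds obtained as Legendrian surgeries}, arXiv:1307.4726. Statement numbers refer to the arXiv version.

\bibitem{Li} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions II: Holomorphic curves and classification}, arXiv:2010.16330.

\bibitem{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{Lu} F. Luo, \emph{Some applications of a multiplicative structure on simple loops in surfaces}, arXiv:math/9907059.

\bibitem{McD} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

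\bibitem{Or} S. Yu. Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of 3-braids}, arXiv:1409.4726.

\bibitem{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14} (2010), 2077--2101.

\bibitem{We} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010), 337--384.

\end{thebibliography}

\end{document}
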